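\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{defn}[equation]{Definition}
\newtheorem{Quest}[equation]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\ep}{\epsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tin}{\theta^{\mathrm{in}}}
\newcommand{\tout}{\theta^{\mathrm{out}}}

\title[Quasimonophobic graphs and noncellular classes]
{Quasimonophobic graphs and noncellular classes in discrete cubical homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jamil and Behrens proved that the second discrete cubical homology group of a $(\le 2)$-quasimonophobic graph is that of its associated cube complex, and asked whether the analogous statement holds in every degree. We show that it holds in degrees $3$ and $4$, and that the cellular homology is a direct summand in every degree. We then show that the statement fails in every sufficiently large degree. The counterexamples come from finite induced subgraphs of $\ZZ^N$ with nonzero rational homology in a degree of order $N^2$. They also disprove a conjecture of Staecker on the homology of digital images.
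\end{abstract}

\maketitle

\section{Introduction}

The discrete cubical homology $H_*(G)$ of a graph $G$, defined by Barcelo, Capraro, and White \cite{BCW}, is built from all graph maps from discrete cubes to $G$. There are so many such maps that even the recent algorithms of \cite{KK,EK,EKK} reach only low degrees. One would like to replace them by the cells of the CW complex $CW^\Box(G)$, which has one $n$-cell for each subgraph of $G$ isomorphic to the $n$-cube.

Barcelo, Greene, Jarrah, and Welker \cite{BGJWv} showed that this is possible when $G$ has no triangles or squares. For induced subgraphs of $\ZZ^N$, which we call \emph{lattice graphs}, Staecker conjectured \cite[Conj.~6.3]{St} that
\begin{equation}\label{eq:iso}
H_n(G)\cong H_n(CW^\Box(G))
\end{equation}
for all $n$. Jamil, Staecker, and Ali \cite{JSA} constructed a comparison chain map for such graphs, and left open whether it is injective on homology. Extending the work of Greene and Jamil on monophobic cubes \cite{GJ}, Jamil and Behrens introduced quasimonophobic graphs. Their main result \cite[Thm.~5.22]{JB} is that (\ref{eq:iso}) holds for $n=2$ if $G$ is $(\le 2)$-quasimonophobic. They then posed the following problem.

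\begin{Quest}[{\cite[Question~6.3]{JB}}]\label{quest}
Does (\ref{eq:iso}) hold for every $(\le n)$-quasimonophobic graph $G$?
\end{Quest}

In this paper we show that the answer is yes for $n=3,4$ and no for all large $n$.

We will prove (Theorem~\ref{thm:low}) that if $G$ is $(\le n)$-quasimonophobic, there is a split surjection
$$H_n(G)\twoheadrightarrow H_n(CW^\Box(G)),$$
and that it is an isomorphism for $2\le n\le 4$. In degree $3$ the hypothesis of Jamil and Behrens already suffices. Indeed, both $(\le2)$- and $(\le3)$-quasimonophobicity are equivalent to the absence of triangles and of subgraphs $K_{2,3}$ (Proposition~\ref{prop:char}). As an application, all the Greene spheres have $H_3=H_4=0$, and their third discrete homotopy group is $\ZZ$ (Corollary~\ref{cor:greene}).

Our main result (Theorem~\ref{thm:main}) goes in the other direction. For arbitrarily large $N$, we will construct a finite lattice graph $G\subseteq\ZZ^N$ with
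$$H_\nu(G)\otimes\QQ\ne0\qquad\text{for some }\nu\ge N^2/2000>N.$$
Lattice graphs are quasimonophobic, and $CW^\Box(G)$ has dimension at most $N$. Hence Staecker's conjecture is false. It will follow (Corollary~\ref{cor:all}) that Question~\ref{quest} has a negative answer for every $n\ge 28672$. In particular, homology above the cubical dimension, a possibility raised in \cite[\S1]{JB}, occurs even for lattice graphs. We do not determine the first degree in which the answer is negative.

The class is detected by a cocycle which counts, with signs, the copies of a fixed configuration in a singular cube. When the configuration is an embedded cube, this device is due to Greene and Jamil \cite{GJ}, following \cite[Thm.~6.1]{BGJWp}. The new point is that it can be made to work for a configuration inside a highly noninjective cube.

\medskip
\textbf{Organization of the paper}

Section~\ref{sec:prelim} fixes notation and states the result we need from \cite{JB}. In Section~\ref{sec:flows} we study the ways in which the vertices of a cube can move by one step, and characterize quasimonophobicity. Section~\ref{sec:low} treats the splitting and the degrees $3$ and $4$. The lattice graph is constructed in Section~\ref{sec:cube}, and the cocycle in Section~\ref{sec:cocycle}. Section~\ref{sec:apps} contains consequences and open questions.

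\section{Preliminaries}\label{sec:prelim}

Graphs are simple and undirected, and a \emph{graph map} sends adjacent vertices to equal or adjacent vertices. For a finite set $D$, let $I^D$ be the cube graph on $\{0,1\}^D$. Its points are added modulo $2$, its basis vectors are $e_j$, its metric is $d$, and $|x|$ is the number of ones in $x$. A \emph{subcube} is obtained by fixing some coordinates, and a \emph{face} by fixing exactly one.

A \emph{singular $n$-cube} is a graph map $I^n\to G$. It is \emph{degenerate} if it is independent of some coordinate. The complex $C_*(G)$ is generated by the singular cubes modulo the degenerate ones, with the usual cubical boundary, and $H_*(G)$ is its homology. Two graph maps are \emph{close} if their values at each vertex are equal or adjacent. Close maps induce the same map on homology \cite{BCW}. In particular, cubes and stars are acyclic.

An \emph{$n$-cube} of $G$ is a subgraph isomorphic to $I^n$, and the \emph{cubical dimension} of $G$ is the largest $n$ for which there is one.

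\begin{defn}[\cite{JB}]
A graph $G$ is \emph{$n$-quasimonophobic} if each $n$-cube $Q$ of $G$ is induced, and no noninjective singular $(n+1)$-cube has exactly one face with image $Q$. It is \emph{$(\le n)$-quasimonophobic} if this holds in all dimensions up to $n$, and \emph{quasimonophobic} if it holds in all dimensions.
\end{defn}

Define
$$\pi\colon C_n(G)\to C_n^{\mathrm{cell}}(CW^\Box(G))$$
by sending an injective singular cube to the oriented cell it parametrizes, and all other singular cubes to zero.

\begin{theorem}[{\cite[Thm.~5.10]{JB}}]\label{thm:JB}
If $G$ is $n$-quasimonophobic, then $\pi\partial\tau=0$ for every noninjective singular $(n+1)$-cube $\tau$. Hence $\pi\partial=\partial\pi$ on $C_{n+1}(G)$.
\end{theorem}

We give $\ZZ^N$ the $\ell^1$-norm $\norm{\cdot}$ and the coordinatewise order, and join points at distance $1$. This graph contains no triangle and no $K_{2,3}$. Its $4$-cycles are unit squares, so its cubes are unit cubes. They are therefore induced, and have dimension at most $N$.

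\section{Flows on cubes}\label{sec:flows}

In this section we isolate a rule obeyed by the vertices of an embedded cube when each of them moves by at most one step. The label of a vertex should be thought of as the direction in which it moves.

\begin{defn}
Let $U\subseteq I^D$. A \emph{flow} on $U$ is a function $c$ from $U$ to a set of labels containing $D$ such that, whenever $x,x+e_k\in U$,
$$c(x)=c(x+e_k)\qquad\text{or}\qquad k\in\{c(x),c(x+e_k)\}.$$
If $x$ and all its neighbors lie in $U$, we put
$$F(x)=\{k\in D\setminus\{c(x)\}\ :\ c(x+e_k)=k\},$$
and let $S(x)$ be the subcube through $x$ spanned by the directions outside $F(x)\cup\{c(x)\}$.
\end{defn}

The neighbors of $x$ in $S(x)$ have label $c(x)$. Moreover, for $k\ne l$ and points of $U$,
\begin{equation}\label{eq:spread}
c(x'+e_k)=c(x'+e_l)=a\notin\{k,l\}\quad\Longrightarrow\quad c(x')=a,
\end{equation}
since $c(x')\in\{a,k\}\cap\{a,l\}$. By induction on distance, $c(x')=c(x)$ for every $x'\in S(x)$ such that the subcube spanned by $x$ and $x'$ lies in $U$.

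\begin{lemma}\label{lem:descent}
Let $c$ be a flow on $U$, and let $B$ be a subcube with direction set $D_0$ such that $U$ contains $B$ and all neighbors of its points. Suppose that $x_0\in B$ has $F(x_0)\subseteq D_0$ and $c(x_0)\notin D\setminus D_0$. Then $B$ contains either
\begin{enumerate}
\item a point $x$ with $F(x)=\emptyset$ and $c(x)\in D_0\cup\{c(x_0)\}$, or
\item a square, with directions $j$ and $k$, such that $(c,F)=(j,\{k\})$ on one diagonal and $(c,F)=(k,\{j\})$ on the other.
\end{enumerate}
\end{lemma}

\begin{proof}
Among the points $x\in B$ with $F(x)\subseteq D_0$ and $c(x)\in D_0\cup\{c(x_0)\}$, choose one with $|F(x)|$ minimal. If $F(x)=\emptyset$ we are done, so let $k\in F(x)$. If $l\notin F(x)\cup\{c(x)\}$, then $c(x+e_l)=c(x)$. Hence $c(x+e_l+e_k)\in\{c(x),k\}$, and this label is not $l$. This shows
$$F(x+e_k)\subseteq(F(x)\setminus\{k\})\cup\{c(x)\}.$$
Thus $x+e_k$ is among the points considered, and minimality forces equality. A second element $l\in F(x)$ would give both $c(x+e_k+e_l)=l$ and, by symmetry, $c(x+e_k+e_l)=k$. So $F(x)=\{k\}$, the label $j=c(x)$ lies in $D_0$, and $F(x+e_k)=\{j\}$. The point $x+e_k$ is again minimal, and repeating the argument twice gives (2).
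\end{proof}

Taking $B=U=I^D$ gives the following (compare \cite[Lem.~5.2]{JSA} and \cite[Lem.~5.16]{JB}).

\begin{corollary}\label{cor:flows}
A flow on all of $I^D$ is constant with label outside $D$, or equals $j$ on a face $\{x_j=\ep\}$, or equals $j$ on a set $\{x_j+x_k=\eta\}$ and $k$ on its complement.
\end{corollary}

We deduce a description of quasimonophobicity by forbidden subgraphs. Closely related criteria for a single cube to be monophobic appear in \cite[\S\S4--5]{GJ}.

\begin{prop}\label{prop:char}
Let $n\ge2$. A graph is $(\le n)$-quasimonophobic if and only if it contains no triangle, it contains no $K_{2,3}$, and its cubes of dimension at most $n$ are induced. For $n\le3$ the last condition follows from the first two. Lattice graphs are quasimonophobic.
\end{prop}

\begin{proof}
A triangle violates $1$-quasimonophobicity. The singular $3$-cube of \cite[Ex.~5.23]{JB} shows that a subgraph $K_{2,3}$ violates $2$-quasimonophobicity.

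Conversely, let $k\le n$, and let $\tau\colon I^k\times I\to G$ identify $I^k\times\{0\}$ with a cube $Q$. Label $x\in I^k$ by $0$ if $\tau(x,1)=x$, by $j$ if $\tau(x,1)=x+e_j$, and by $*$ if $\tau(x,1)\notin Q$. These cases are exhaustive because $Q$ is induced.

We check that this is a flow. Let $x'=x+e_l$, and suppose that neither $x$ nor $x'$ has label $l$. If $x$ has label $0$, then $\tau(x',1)\in\{x,x'\}$ since there are no triangles, so $x'$ has label $0$. If $x$ has label $j$, then $\tau(x',1)$ is a common neighbor of $x+e_j$ and $x'$. The only ones are $x$ and $x'+e_j$, so $x'$ has label $j$.

By Corollary~\ref{cor:flows}, either a second face of $\tau$ has image $Q$, or all labels are $*$. In the latter case $\tau$ is injective. Otherwise, choose $x\neq x'$ with $\tau(x,1)=\tau(x',1)$ and $r=d(x,x')$ minimal. Then $r=1$ gives a triangle, $r=2$ gives a $K_{2,3}$, and $r\ge3$ gives an $(r-1)$-cube in which two antipodal vertices are adjacent.

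Finally, a chord in a cube of dimension at most $3$ creates a triangle or a $K_{2,3}$.
\end{proof}

\section{$H_3$ and $H_4$ of quasimonophobic graphs}\label{sec:low}

The goal of this section is the following theorem. For lattice graphs, the map in it is the one constructed in \cite{JSA}.

\begin{theorem}\label{thm:low}
If $G$ is $(\le n)$-quasimonophobic, then
$$\pi_*\colon H_n(G)\to H_n(CW^\Box(G))$$
is a split surjection. For $2\le n\le4$ it is an isomorphism.
\end{theorem}

We use acyclic carriers, which are supplied by the next lemma.

\begin{lemma}\label{lem:image}
If $G$ contains no triangle and no $K_{2,3}$, then the image $Y$ of any singular cube $\rho$ of dimension at most $4$ is acyclic.
\end{lemma}

\begin{proof}
Here the edges of $Y$ are the images of edges, and distances are measured in $Y$. We may assume that $\rho$ is defined on $I^4$, and is neither injective nor constant.

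Closed walks of length at most $4$ in $Y$ have even length. Since squares generate the cycles of $I^4$, the parity of the number of uncollapsed edges on a path in $I^4$ depends only on its endpoints. It is even if the endpoints have the same image, as they are at distance at most $4$. Hence $Y$ is bipartite.

Suppose that every vertex of $Y$ is within distance $1$ of a subgraph $B$ which is a star or the image of a square of $I^4$. We may assume that $B$ has an edge. Then $B$ is acyclic and complete bipartite. Sending each vertex of $Y$ to one of its neighbors in $B$ is a graph map close to the identity, so $Y$ is acyclic. We now assume that no such $B$ exists, and derive a contradiction. Note that every vertex of $Y$ is then at distance at least $3$ from some other vertex, and that $\rho$ is nondegenerate.

Some two points at distance $2$ have the same image. Suppose not. If an edge is collapsed, then by parity so is the opposite edge of every square containing it, and $\rho$ is degenerate. If no edge is collapsed, then two antipodal points have the same image, and this vertex is within distance $2$ of all of $Y$. Both are excluded.

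Write $[13]$ for $\rho(e_1+e_3)$, and so on. We may assume $[1]=[2]=v$. Only $[34]$ and $[1234]$ can be at distance at least $3$ from $v$, so by symmetry we may assume $d(v,[1234])=3$. Then $d(v,[A])=|A|-1$ for every set $A$ meeting $\{1,2\}$. Every vertex except possibly $[234]$ is within distance $1$ of $\{[1],[13],[14],[134]\}$. So $[234]$ is not, and therefore
$$\{[13],[14]\}\cap\{[23],[24]\}=\emptyset.$$
The vertices $[12],[13],[23]$ are common neighbors of $v$ and $[123]$, so $[12]\in\{[13],[23]\}$. Likewise $[12]\in\{[14],[24]\}$. Call an index $a$ \emph{uniform} if $[ab]$ is the same for all $b\ne a$. We have shown that exactly one of $1,2$ is uniform.

In particular, three neighbors of some point have the same image. Choose new coordinates in which $[1]=[2]=[3]$. Only $[1234]$ can be at distance at least $3$ from this vertex, so the previous paragraph applies to each pair from $\{1,2,3\}$. Each of the three pairs contains exactly one uniform index, which is impossible.
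\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
By Theorem~\ref{thm:JB}, $\pi$ is a chain map in degrees at most $n+1$. Since cubes are acyclic, induction on dimension gives a chain map $s\colon C_*^{\mathrm{cell}}(CW^\Box(G))\to C_*(G)$ which is the identity on vertices and has $s(Q)\in C_*(Q)$ for each cube $Q$. The chain $\pi s(Q)$ is a multiple of $Q$, and inductively has the same boundary as $Q$. So $\pi s=1$ in degrees at most $n+1$, which proves the first claim.

Let $2\le n\le4$. Both $1$ and $s\pi$ send a singular cube $\rho$ into $C_*(\operatorname{Im}\rho)$. For $\dim\rho\le n$ this complex is acyclic, by Proposition~\ref{prop:char} and Lemma~\ref{lem:image}. We may therefore choose inductively $h(\rho)\in C_*(\operatorname{Im}\rho)$ with $\partial h\rho=\rho-s\pi\rho-h\partial\rho$. Hence $s_*\pi_*=1$ on $H_n(G)$.
\end{proof}

\section{A large singular cube in the integer lattice}\label{sec:cube}

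In this section and the next, fix $\ell\ge7$, put $R=2\ell+5$, and let $m\ge200R$ be a power of $2$. Put
$$n=\ell m,\qquad N=m+\ell+1.$$

\begin{theorem}\label{thm:main}
There is a finite induced subgraph $G'\subseteq\ZZ^N$ such that $H_\nu(G')\otimes\QQ\ne0$ for some $\nu\in\{n-2,n-1,n\}$.
\end{theorem}

For the least admissible $m$ we have $N<1100\,\ell$ and $N<1.01\,m$. This gives the bound $\nu\ge N^2/2000$ stated in the introduction.

We first describe the idea. We divide the coordinates of $I^n$ into $m$ blocks of size $\ell$, and construct $\sigma\colon I^n\to\ZZ^N$. On most of the cube, $\sigma$ depends only on the number of ones in each block. Each block also has a small region, its \emph{core}, on which $\sigma$ records the whole block. Two \emph{channels} join the core to the rest of the cube. If $\sigma$ is deformed by one step inside its image, one channel transmits the motion inward and the other transmits it outward. This forces the deformation to behave like one of an embedded $n$-cube, and so $\sigma$ supports a cocycle just as a monophobic cube does.

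We begin with a single block. Let $\mu(t)=t$ for $t\le3$ and $\mu(t)=t-1$ for $t\ge4$. Define maps $I^\ell\to\ZZ^\ell\times\ZZ$ by
$$\tin(b)=(b,0),\qquad\tout(b)=(\mathbf0,\mu(|b|)).$$
Let $\lambda$ change the last $1$ of a string to $0$, and let $\bar\lambda$ change the last $0$ to $1$, with $\lambda\mathbf0=\mathbf0$ and $\bar\lambda\mathbf1=\mathbf1$. Write $t_+=\max(t,0)$. We join $\tin$ to $\tout$ by two sequences of maps, each listed by its value at $b$:
\begin{align*}
\theta^0:&\quad (b,s)_{0\le s\le\ell};\quad \bigl(\lambda^sb,\ \ell-(s-|b|)_+\bigr)_{1\le s\le\ell};\quad(\mathbf0,\mu(|b|)),\\
\theta^1:&\quad (b,0);\quad \bigl(\bar\lambda^sb,\ (s+|b|-\ell)_+-1\bigr)_{0\le s\le\ell};\quad\bigl(\lambda^s\mathbf1,\ \mu(|b|)\bigr)_{0\le s\le\ell}.
\end{align*}
The middle portions end at $(\mathbf0,|b|)$ and $(\mathbf1,|b|-1)$, respectively. The following properties are read off from the formulas.
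\begin{enumerate}
\item[(P1)] Each map preserves order, and its coordinate sum is a constant plus either $|b|$ or $\mu(|b|)$. In particular, it is a graph map.
\item[(P2)] Consecutive maps are close. A step either translates a coordinate which does not depend on $b$, or is nonincreasing (in $\theta^0$) or nondecreasing (in $\theta^1$) at every $b$.
\end{enumerate}
Each sequence has fewer than $R$ steps. Repeating its first and last terms, we index it as $(\theta^\ep_r)_{r\ge0}$, with $\theta^\ep_r=\tin$ for $r\le R$ and $\theta^\ep_r=\tout$ for $r\ge2R$.

\begin{lemma}\label{lem:Theta}
There are graph maps $\Theta_a\colon I^\ell\to\ZZ^\ell\times\ZZ$, indexed by $a=(a_0,a_1)\in\ZZ_{\ge0}^2$, such that:
\begin{enumerate}
\item $\Theta_a$ and $\Theta_{a'}$ are close if $\norm{a-a'}=1$;
\item $\Theta_a=\theta^\ep_{a_\ep}$ if $a_{1-\ep}\le4$;
\item $\Theta_a=\tout$ if $\max a\ge3R$.
\end{enumerate}
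\end{lemma}

\begin{proof}
All the maps above take values in the box $\{0,1\}^\ell\times\{-1,\dots,\ell\}$. Collapsing one layer at a time gives graph self-maps $\kappa_s$ of the box, for $s\in\ZZ$, with consecutive maps close. They equal the identity for $s\le0$, and one fixed constant map for $s\ge2\ell+1$. On the sector $a_\ep\ge a_{1-\ep}$, put
$$\Theta_a=\kappa_s\circ\theta^\ep_{a_\ep},\qquad s=\min(a_{1-\ep}-4,\ 3R-a_\ep).$$
The two definitions agree at $a=(r,r)$: either $\theta^0_r=\theta^1_r$, or $R<r<2R$ and $\kappa_s$ is constant. Properties (2) and (3) hold because $s\le0$ there.

Adjacent indices lie in a common sector. Changing $a_{1-\ep}$, or changing $a_\ep$ within $[2R,\infty)$, alters only $s$, and by at most $1$. Changing $a_\ep$ within $[0,2R]$ does not alter $\kappa_s$, since $3R-a_\ep\ge2\ell+1$. This proves (1).
\end{proof}

We now assemble the blocks. Index the coordinates of $I^n$, which we call \emph{bits}, by the union of the sets $J_i=\{i\}\times\{1,\dots,\ell\}$ for $1\le i\le m$. For $x\in I^n$, let $x[i]\in I^\ell$ be its $i$th block, and let $x^i$ be the result of complementing that block. Define $y(x)\in I^m$ by setting $y_i(x)=1$ exactly when $|x[i]|\ge4$.

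Split $\{1,\dots,m\}$ into two halves $M_0,M_1$. Choose \emph{centers} $z_1,\dots,z_m\in I^m$ at mutual distance $m/2\ge100R$, for instance from the rows of a Hadamard matrix. For $y\in I^m$, let
$$a^i_\ep(y)=\#\{k\in M_\ep\setminus\{i\}:y_k\ne(z_i)_k\},\qquad a^i=(a^i_0,a^i_1).$$
Say that $y$ has \emph{type $i$} if $\max a^i(y)<3R$. This does not depend on $y_i$, and it implies $d(y,z_i)<6R$. Hence points of different types are more than $80R$ apart. We apply these notions to $x\in I^n$ through $y(x)$.

\begin{defn}
For $x\in I^n$, put $(w_i,q_i)=\Theta_{a^i(x)}(x[i])$ and $w=\sum_iw_i$. Define
$$\sigma(x)=(w,q_1,\dots,q_m,p)\in\ZZ^\ell\times\ZZ^m\times\{0,1\}\subseteq\ZZ^N,$$
where $p$ is chosen so that the coordinate sum of $\sigma(x)$ is congruent to $|x|$ modulo $2$. Let $G$ be the subgraph of $\ZZ^N$ induced on the image of $\sigma$.
\end{defn}

The $i$th term is $\tout(x[i])$ unless $x$ has type $i$. We say that, at $x$, block $k$ \emph{owns} the coordinate $q_k$, and also owns the coordinates of $w$ if $x$ has type $k$.

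\begin{lemma}
The map $\sigma$ is a singular $n$-cube of $G$.
\end{lemma}

\begin{proof}
Change one bit in block $k$. If $y$ does not change, only the $k$th term changes. If $y$ changes, at most one type $i$ occurs at the two points. The terms with index other than $i$ are then unchanged, because $\mu(3)=\mu(4)$. The $i$th term changes by at most $1$: if $i=k$ we apply one graph map to adjacent points, and if $i\ne k$ we apply close maps to one point. In every case $(w,q_1,\dots,q_m)$ changes by at most $1$, and $p$ changes exactly when it does not.
\end{proof}

A \emph{node} is a point of $I^n$ all of whose blocks are constant. We identify the nodes with $I^m$, and take neighbors and distances among nodes in $I^m$, except in (\ref{eq:anchor}) below. We will need three subsets of $I^n$.
\begin{itemize}
\item The \emph{free} nodes are those with no type.
\item The \emph{$\ep$-channel} of $i$ consists of the nodes of type $i$ with $a^i_{1-\ep}\le4$. If two neighboring nodes have different values of $a^i_\ep$, the one with the larger value is \emph{outer} and the other is \emph{inner}.
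\item The \emph{core} $\KK_i$ consists of the points with $\max a^i\le4$ whose blocks other than the $i$th are constant. It is a union of \emph{sheets}, which are the copies of $I^\ell$ on which only block $i$ varies. Each sheet contains two nodes.
\end{itemize}
Let $P$ be the union of the free nodes, the channels, and the cores. The next lemma describes $G$ near $\sigma(P)$.

\begin{lemma}\label{lem:local}
Let $x\in P$ and $x'\in I^n$, and suppose that $\Delta=\sigma(x')-\sigma(x)$ has norm at most $2$. Then $\Delta=\sum_k\Delta_k$, where
$$\Delta_k=\Theta_{a^k(x)}(x'[k])-\Theta_{a^k(x)}(x[k])$$
lies in the coordinates owned by $k$ at $x$, and $\norm{\Delta_k}=d(x[k],x'[k])$. Moreover, $\Delta_k\ge0$ if $x[k]=\mathbf0$, and $\Delta_k\le0$ if $x[k]=\mathbf1$. In particular, $x$ is the only preimage of $\sigma(x)$.
\end{lemma}

\begin{proof}
If neither point has type $k$, then $\mu(|x'[k]|)$ is within $2$ of $\mu(|x[k]|)\in\{0,\ell-1\}$. Since $\ell\ge7$, this gives $y_k(x')=y_k(x)$. So $y(x)$ and $y(x')$ differ in at most two places, and at most one type $i$ occurs. They then agree outside position $i$, so $a^i(x)=a^i(x')$. Thus each term of $\sigma$ uses the same map at $x$ and at $x'$, which gives the formula for $\Delta_k$.

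The assertions about norms and signs follow from (P1) when $x[k]$ is constant. Otherwise $x\in\KK_k$, and the map is the isometry $\tin$. Finally, $\sum_k\norm{\Delta_k}\equiv|x'|-|x|\pmod2$, so $p$ is the same at both points.
\end{proof}

We call such vectors $\Delta$ the \emph{displacements} at $x$.

Suppose that $x,x^k\in P$ and that $x$ does not have type $k$. Then
$$\sigma(x^k)-\sigma(x)=\pm(\ell-1)u_k+\delta,$$
where $u_k$ is the unit vector of $q_k$, and $\delta$ is a unit vector. Indeed, apart from the $k$th term, only the term indexed by the type $i$ of $x$ or $x^k$ can change. If it changes, $\delta$ is that change. Otherwise $\delta$ lies in the coordinate $p$, and we call the pair \emph{plain}. A pair is plain if it lies in one core. It is also plain if one of its members is free, because $\theta^\ep_r=\tout$ for $r\ge2R$.

We say that $x^k$ \emph{anchors} $x$ if $\langle\delta,\Delta\rangle\le0$ for every displacement $\Delta$ at $x$. In that case, for $x'$ as in Lemma~\ref{lem:local},
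\begin{equation}\label{eq:anchor}
\norm{\sigma(x')-\sigma(x^k)}=\ell+d(x,x')-2\,d(x[k],x'[k]),
\end{equation}
where $d(x,x')$ is the distance in $I^n$.

\begin{lemma}\label{lem:anchor}
The members of a plain pair anchor each other. In the $\ep$-channel of $i$, an outer node anchors its inner neighbor if $y_i=\ep$, and an inner node anchors its outer neighbor if $y_i\ne\ep$.
\end{lemma}

\begin{proof}
Displacements do not involve $p$, which proves the first claim. For a pair in the channel which is not plain, let $\delta$ point from the inner node to the outer one, and apply (P2). If the step translates a coordinate independent of $b$, then $\delta$ is orthogonal to all displacements at both nodes. Otherwise $(-1)^\ep\delta\le0$, while $(-1)^{y_i}\Delta_i\ge0$ at both nodes. So $\langle\delta,\Delta\rangle\le0$ if $y_i=\ep$, and $\langle-\delta,\Delta\rangle\le0$ if $y_i\neq\ep$.
\end{proof}

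\section{A cocycle of degree $n$}\label{sec:cocycle}

In this section we show that the signed number of copies of $\sigma|_P$ in a singular $n$-cube is a cocycle, and deduce Theorem~\ref{thm:main}.

\begin{defn}
A \emph{move} is one of the following maps to $I^n$:
\begin{itemize}
\item the identity;
\item a \emph{half-flip} $x\mapsto x+e_j$, defined only on a face $\{x_j=\ep\}$;
\item a \emph{quarter-turn}, which sends $x$ to $x+e_j$ if $x_j+x_{j'}=\eta$ and to $x+e_{j'}$ otherwise, for fixed $j\ne j'$ and $\eta$.
\end{itemize}
A map $\tau\colon I^n\times I\to G$ \emph{realizes} the move $\phi$ if $\tau(x,1)=\sigma(\phi x)$ whenever $\phi x\in P$.
\end{defn}

\begin{prop}\label{prop:rigid}
Let $\tau\colon I^n\times I\to G$ be a graph map with $\tau(x,0)=\sigma(x)$ for all $x\in P$. Then $\tau$ realizes either exactly one move, or exactly the two half-flips of one bit.
\end{prop}

We prove this through a sequence of lemmas. Fix such a $\tau$, and put
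$$g_0(x)=\tau(x,1),\qquad g_j(x)=\tau(x+e_j,1)\quad\text{for each bit $j$.}$$
Let $g$ denote any one of these maps. Then $\norm{g(x)-\sigma(x)}\le2$ for $x\in P$. We first show that agreement of $g$ with $\sigma$ spreads through $P$.

\begin{lemma}\label{lem:pin}
If $g=\sigma$ at three anchors of a point $x\in P$, then $g(x)=\sigma(x)$.
\end{lemma}

\begin{proof}
Write $g(x)=\sigma(x')$, and put $d_k=d(x[k],x'[k])$. For each of the three anchors $x^k$ we have $\norm{g(x)-\sigma(x^k)}\le\ell$, so $\sum_hd_h\le2d_k$ by (\ref{eq:anchor}). Adding the three inequalities gives $\sum_hd_h=0$.
\end{proof}

\begin{lemma}\label{lem:free}
Let $o$ be a node at distance at least $20R$ from all centers, and let $x$ be a free node at distance $r$ from $o$. Then at least $\min(r,3)$ of the $r$ neighbors of $x$ nearer to $o$ are free.
\end{lemma}

\begin{proof}
Suppose that one of them has type $i$. Then $d(x,z_i)\le6R$, so $r\ge14R$. Every neighbor of $x$ which is not free has type $i$ and is nearer to $z_i$ than $x$ is. There are at most $6R$ such neighbors.
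\end{proof}

\begin{lemma}\label{lem:nodes}
Let $S\subseteq I^m$ be a subcube of codimension at most $2$. Suppose that either
\begin{enumerate}
\item $g=\sigma$ on the free nodes of $S$, or
\item $S$ fixes $y_i$, and $g=\sigma$ on the nodes of $S\cap\KK_i$.
\end{enumerate}
Then $g=\sigma$ on all nodes of $S\cap P$.
\end{lemma}

\begin{proof}
We use Lemmas~\ref{lem:anchor} and~\ref{lem:pin} throughout.

Assume (1), and let $x\in S\cap P$ have type $i$ and $y_i=\ep$. If $x$ is in the $\ep$-channel, it has at least three outer neighbors in $S$. These are free or in the same channel, and they anchor $x$. Downward induction on $a^i_\ep$ covers all such $x$. Otherwise $x$ is in the $(1-\ep)$-channel, with $a^i_{1-\ep}\ge5$. It then has at least three inner neighbors in $S$, which anchor it, and we use upward induction on $a^i_{1-\ep}$.

Assume (2), with $y_i=1-\ep$ on $S$. Consider the nodes of $S$ with $a^i_{1-\ep}\le4$ and $a^i_\ep\le50R$. Each is free or lies in the $\ep$-channel of $i$. Those with $a^i_\ep\le4$ lie in $\KK_i$, and each of the others is anchored by at least four inner neighbors in $S$. So $g=\sigma$ on all of them. They include the ball of radius $2$ in $S$ about a node $o$ with $a^i_\ep=40R$ and $a^i_{1-\ep}\le1$. This node is at distance at least $20R$ from all centers. Lemma~\ref{lem:free} and induction on the distance from $o$ now give (1).
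\end{proof}

Next we attach labels to $\tau$. For $x\in P$, the vector $v(x)=\tau(x,1)-\sigma(x)$ is a displacement of norm at most $1$. Put $c(x)=0$ if it vanishes, and otherwise let $c(x)$ be the block which owns its coordinate.

On $\KK_i$ we refine this to a labeling $c_i$. If $c(x)=i$, let $c_i(x)$ be the bit $j\in J_i$ with $\tau(x,1)=\sigma(x+e_j)$. Otherwise let $c_i(x)=c(x)$. We regard $\KK_i$ as a subset of the cube whose directions are the bits in $J_i$ and the blocks $k\ne i$.

\begin{lemma}\label{lem:labels}
The labeling $c$ is a flow on the free nodes, and $c_i$ is a flow on $\KK_i$. Moreover, if $x^k$ has type $i$ and anchors $x$, and $c(x)=i$, then $c(x^k)\in\{i,k\}$.
\end{lemma}

\begin{proof}
Suppose that $x^k$ anchors $x$ and $c(x)\notin\{0,k\}$. By (\ref{eq:anchor}), $\tau(x,1)$ is at distance $\ell+1$ from $\sigma(x^k)$. It is within $\ell$ of $\tau(x^k,1)$. So $v(x^k)$ is nonzero, and lies in the coordinate of $u_k$, of $\delta$, or of $v(x)$. It never lies in the coordinate $p$. This proves the last assertion, and also the flow condition for two free nodes or two points $x,x^k$ of a core.

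Now let $x,x+e_j$ lie in one sheet, with neither label equal to $j$. Then $\tau(x,1)$ and $\tau(x+e_j,1)$ are at distance $1+\norm{v(x)-v(x+e_j)}$, so the labels agree.
\end{proof}

The next lemma carries agreement from one core to all the others.

\begin{lemma}\label{lem:cores}
Let $j\in J_i$. Let $W\subseteq I^n$ be either a face $\{x_j=\ep\}$, or a subcube $\{x_j=\ep,\ x_{j'}=\ep'\}$ with $j'\in J_{i'}$ and $i'\ne i$. In the second case, assume that $c_{i'}=j'$ on $W\cap\KK_{i'}$. If $g_j=\sigma$ on the nodes of $W\cap\KK_i$, then $g_j=\sigma$ on $(W\cap P)\setminus\KK_i$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:nodes} covers the nodes. Let $x\in W\cap\KK_h$ with $h\ne i$.

Suppose first that $x^i\in\KK_h$, a condition which depends only on the sheet of $x$. The vertex $\tau(x+e_j,0)$ is within $1$ of $\sigma(x)$ and within $\ell-1$ of $\sigma(x^i)$. By (\ref{eq:anchor}) it equals $\sigma(x)+\xi$, where $\xi=(-1)^\ep u_i$. Hence
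\begin{equation}\label{eq:near}
\norm{g_j(x)-\sigma(x)-\xi}\le1.
\end{equation}
If the sheet lies in $W$, then $g_j=\sigma$ at its two nodes, whose images are at distance $\ell$. So $g_j(x)$ lies on a geodesic between these images, and has the same coordinate $q_i$ as $\sigma(x)$. Now (\ref{eq:near}) gives $g_j(x)=\sigma(x)$.

If the sheet does not lie in $W$, then $h=i'$ and $W$ contains half of the sheet. On this half $v(x)$ is a constant unit vector $\xi'$, in the coordinate of $w$ corresponding to $j'$. Since $g_j(x)$ is within $1$ of $\sigma(x)+\xi'$, (\ref{eq:near}) gives $g_j(x)-\sigma(x)\in\{0,\xi+\xi'\}$. Adjacent points with different values would have images at distance $3$. So the value is constant on the half-sheet, and it is $0$ at the node there.

Finally, suppose that $x^i\notin\KK_h$. Then complementing block $i$ raises some $a^h_\eta$ from $4$ to $5$. There are four blocks $k\notin\{h,i\}$ whose complementation lowers $a^h_\eta$, and $x^k\in W$ for at least three of them. These points anchor $x$ and fall under the first case, so Lemma~\ref{lem:pin} applies.
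\end{proof}

In the opposite direction, motion of the free nodes reaches the core.

\begin{lemma}\label{lem:inward}
Let $S\subseteq I^m$ be a subcube of codimension at most $2$ which fixes $y_i$, and suppose that $c=i$ on its free nodes. Let $\KK$ be the union of the sheets of $\KK_i$ which meet $S$. Then one of the following holds on $\KK$:
\begin{enumerate}
\item $c_i=j$ on $\{x_j=\ep'\}$, for some $j\in J_i$ and some $\ep'$;
\item $c_i=j$ on $\{x_j\ne x_{j'}\}$ and $c_i=j'$ on $\{x_j=x_{j'}\}$, for some distinct $j,j'\in J_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y_i=1-\ep$ on $S$. Each node of $S$ in the $\ep$-channel anchors its outer neighbors. If two of these have label $i$, then so does the node, by the last part of Lemma~\ref{lem:labels}. By downward induction on $a^i_\ep$, all nodes of $S\cap\KK_i$ have label $i$.

Regard $c_i$ as a flow on $\KK$, deleting from the set of directions the other block fixed by $S$, if there is one. Let $B$ be the sheet of $\KK$ on which $a^i_0+a^i_1$ is least, and let $x_0$ be its node in $S$. This least value is at most $1$, so $\KK$ contains all neighbors of $B$. By the first paragraph, $c_i(x_0)\in J_i$ and $F(x_0)\subseteq J_i$. Apply Lemma~\ref{lem:descent}. The subcube spanned by a point of $B$ and a point of $\KK$ lies in $\KK$, so (\ref{eq:spread}) gives the result.
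\end{proof}

\begin{lemma}\label{lem:exist}
The map $\tau$ realizes at least one move.
\end{lemma}

\begin{proof}
Since $30R\le0.15\,m$, Hoeffding's inequality shows that the proportion of nodes within $30R$ of some center is at most $me^{-0.245m}<1/2$. Consider the flow $c$ on the free nodes. A pair $(x,k)$ with $k\in F(x)$ is determined by the node $x^k$, so there are at most $2^m$ such pairs. Hence some node $x_0$, at distance more than $30R$ from all centers, has $|F(x_0)|\le1$.

Apply Lemma~\ref{lem:descent} to the subcube through $x_0$ spanned by $F(x_0)$ and, if it is nonzero, $c(x_0)$. This has dimension at most $2$. For each point $x$ which the lemma produces, (\ref{eq:spread}) and Lemma~\ref{lem:free} show that $c$ is constant on the free nodes of $S(x)$. There are three cases.

\smallskip\noindent
\textbf{Case 1: $c=0$ on all free nodes.} By Lemma~\ref{lem:nodes}, applied to $g_0$, all nodes of $P$ have label $0$. On each sheet, the flow $c_i$ then has label $0$ at two antipodal points, so it is identically $0$ by Corollary~\ref{cor:flows}. Thus $\tau$ realizes the identity.

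\smallskip\noindent
\textbf{Case 2: $c=i$ on the free nodes with $y_i=\ep$.} Apply Lemma~\ref{lem:inward}, with $\KK=\KK_i$. In its case (1), we have $g_j=\sigma$ on $\KK_i\cap\{x_j\ne\ep'\}$. Lemma~\ref{lem:cores} extends this to $P\cap\{x_j\ne\ep'\}$, so $\tau$ realizes a half-flip. In its case (2), we have $g_j=\sigma$ on all nodes of $\KK_i$. Two applications of Lemma~\ref{lem:cores} give $g_j=\sigma$ on $P\setminus\KK_i$. Since $x_j=x_{j'}$ on that set, $\tau$ realizes the quarter-turn described by the labels on $\KK_i$.

\smallskip\noindent
\textbf{Case 3: $c=i$ on the free nodes with $y_i+y_{i'}=\eta$, and $c=i'$ on the others.} Put $S_\ep=\{y_i=\ep,\ y_{i'}=\ep+\eta\}$. We claim that no $j\in J_i$ has $g_j=\sigma$ on the nodes of $S_\ep\cap\KK_i$. Otherwise, Lemma~\ref{lem:nodes} gives $g_j(x)=\sigma(x)$ at a node $x\in S_\ep$ such that $x$ and $x^i$ are both free, for instance the node $o$ in its proof. Then $\tau(x^i,1)$ is within $\ell-1$ of $\sigma(x)$. By (\ref{eq:anchor}) we get $c(x^i)=i$, whereas $c(x^i)=i'$.

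By the claim, Lemma~\ref{lem:inward} for $S_\ep$ must give its case (1), with $\ep'=\ep$. So there are bits $j_0,j_1\in J_i$ with
$$c_i=j_\ep\quad\text{on }\ \KK_i\cap\{x_{j_\ep}=\ep,\ y_{i'}=\ep+\eta\}.$$
If $j_0\ne j_1$, choose $x$ with $x,x^{i'}\in\KK_i$, $x_{j_0}=0$, and $x_{j_1}=1$. The labels of $x$ and $x^{i'}$ then violate the flow condition. So $j_0=j_1=j$. The same argument for $i'$ gives a bit $j'\in J_{i'}$, and we have
$$c_i=j\ \text{ on }\KK_i\cap\{x_j+x_{j'}=\eta\},\qquad c_{i'}=j'\ \text{ on }\KK_{i'}\cap\{x_j+x_{j'}\ne\eta\}.$$
The first equation says that $g_j=\sigma$ on $\KK_i\cap\{x_j+x_{j'}\ne\eta\}$. Using the second, Lemma~\ref{lem:cores} extends this to $P\cap\{x_j+x_{j'}\ne\eta\}$. Symmetrically, $g_{j'}=\sigma$ on the rest of $P$. Thus $\tau$ realizes a quarter-turn.
\end{proof}

\begin{proof}[\textbf{Completion of the proof of Proposition~\ref{prop:rigid}}]
It remains to prove uniqueness. Let $\KK_i^\circ\subseteq\KK_i$ be the set where $\max a^i\le3$. Let $\phi$ be a realized move, and let $x\in\KK_i^\circ$ lie in its domain. We claim that for $j\in J_i$,
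\begin{equation}\label{eq:test}
c_i(x)=j\iff\phi x=x+e_j.
\end{equation}
This is clear if $\phi x$ lies in the sheet of $x$. Otherwise $\phi$ changes a bit of $x$ in a block $k\ne i$. For each kind of move, we then have $x^k=\phi(x^k+e_{j'})$ for some $j'\in J_k$. Since $x^k\in\KK_i$, the vertex $\tau(x,1)$ is within $\ell-1$ of $\sigma(x^k)$. So $c_i(x)=k$, and both sides of (\ref{eq:test}) are false.

Let $\phi$ and $\psi$ both be realized, and suppose that $\phi$ involves a bit $j\in J_i$ which $\psi$ does not. Choose $x\in\KK_i^\circ$ in the domain of $\psi$, and adjust $x_j$ so that $\phi x=x+e_j$. This contradicts (\ref{eq:test}). Hence $\phi$ and $\psi$ involve the same bits. Finally, (\ref{eq:test}) shows that the two quarter-turns of one pair of bits are not both realized.
\end{proof}

For a singular $n$-cube $\rho$ of $G$, define
$$\omega(\rho)=\sum_{\gamma}\det\gamma,$$
where $\gamma$ runs over the automorphisms of $I^n$ with $(\rho\circ\gamma)|_P=\sigma|_P$. Here $\det\gamma=\pm1$ records the effect of $\gamma$ on orientation.

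\begin{prop}\label{prop:cocycle}
The function $\omega$ is a cocycle on $C_*(G)$, and $\omega(\sigma)=1$.
\end{prop}

\begin{proof}
The cores contain an edge of $I^n$ in every direction, and each point of $P$ is the only preimage of its image under $\sigma$. Hence $\omega$ vanishes on degenerate cubes, and only the identity contributes to $\omega(\sigma)$.

Let $\tau$ be any singular $(n+1)$-cube. A \emph{copy} is an isomorphism $\iota$ from $I^n$ onto a face of $I^{n+1}$ with $(\tau\circ\iota)|_P=\sigma|_P$. Give it the sign $+1$ or $-1$ according to whether it preserves the boundary orientation. Then $\omega(\partial\tau)$ is the sum of the signs of the copies.

Link two copies on adjacent faces if they agree on the preimage of the intersection of those faces. Link two copies on opposite faces if, after the faces are identified by translation, they differ by the identity or a quarter-turn. In both cases one copy is obtained from the other by a reflection of $I^{n+1}$ and an orientation-preserving automorphism of $I^n$. So linked copies have opposite signs.

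Given a copy $\iota$, choose coordinates in which $\iota(x)=(x,0)$. The copies linked to $\iota$ correspond exactly to the moves which $\tau$ realizes. By Proposition~\ref{prop:rigid}, there are one or two. If there are two, they come from the half-flips of a bit $j$. In that case $x\mapsto(x+e_j,1)$ is also a copy, and it is linked to both. Thus every component of the graph of links is a single edge or a $4$-cycle, and the signs sum to zero.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
More than half of the nodes are free, so there is an antipodal pair of free nodes $x_+,x_-$. Let $G_\pm$ be obtained from $G$ by deleting the vertex $\sigma(x_\pm)$, and put $E_*=C_*(G_+)+C_*(G_-)$.

Every face of $I^n$ misses $x_+$ or $x_-$, so $\partial\sigma\in E_*$ by Lemma~\ref{lem:local}. The cocycle $\omega$ vanishes on $E_n$, because $x_\pm\in P$. Proposition~\ref{prop:cocycle} therefore shows that $\sigma$ has infinite order in $H_n(C_*(G)/E_*)$. Since $C_*(G_+)\cap C_*(G_-)=C_*(G_+\cap G_-)$, there are exact sequences
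\begin{gather*}
H_n(G)\to H_n(C_*(G)/E_*)\to H_{n-1}(E_*),\\
H_{n-1}(G_+)\oplus H_{n-1}(G_-)\to H_{n-1}(E_*)\to H_{n-2}(G_+\cap G_-).
\end{gather*}
Hence one of $H_n(G)$, $H_{n-1}(G_+)$, $H_{n-1}(G_-)$, and $H_{n-2}(G_+\cap G_-)$ has positive rank. All four graphs are finite induced subgraphs of $\ZZ^N$.
\end{proof}

\section{Applications and questions}\label{sec:apps}

We first show that Question~\ref{quest} has a negative answer in every large degree.

\begin{corollary}\label{cor:all}
For every $n\ge28672$ there is a finite lattice graph $G$ of cubical dimension less than $n$ with $H_n(G)\otimes\QQ\ne0$. This graph is quasimonophobic, and
$$H_n(G)\not\cong H_n(CW^\Box(G))=0.$$
\end{corollary}

\begin{proof}
Take $\ell=7$ and $m=4096$ in Theorem~\ref{thm:main}. We obtain $G'\subseteq\ZZ^{4104}$ with nonzero rational homology in a degree $\nu$ with $28670\le\nu\le28672$. Let $O=\{-1,0,1\}^2\setminus\{0\}$. This is an $8$-cycle, so $H_1(O)\cong\ZZ$.

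For any lattice graph $Y$, the product $Y\times O$ is a lattice graph whose cubical dimension is larger by one. Suppose that rational cocycles $\alpha,\beta$ pair nontrivially with cycles $z\in C_k(Y)$ and $z'\in C_1(O)$. The cubical cup product formula gives
$$\langle\mathrm{pr}_1^*\alpha\smile\mathrm{pr}_2^*\beta,\ z\times z'\rangle=\pm\alpha(z)\beta(z')\ne0,$$
so $H_{k+1}(Y\times O)\otimes\QQ\ne0$. We may therefore take $G=G'\times O^{n-\nu}$.
\end{proof}

Next we apply Theorem~\ref{thm:low} to the Greene spheres. The graph $G^{\mathrm{sph}}_r$ consists of a $2r$-cycle and two poles, one joined to the even vertices of the cycle and one to the odd vertices. For $r\ge4$ it is quasimonophobic, and $CW^\Box(G^{\mathrm{sph}}_r)$ is a $2$-sphere \cite[\S6]{JB}. The smallest case has been studied by machine; in particular, $H_3(G^{\mathrm{sph}}_4)=0$ is computed in \cite{KK}. Let $A_k$ denote the discrete homotopy groups of \cite{BKLW}.

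\begin{corollary}\label{cor:greene}
For all $r\ge4$,
$$H_3(G^{\mathrm{sph}}_r)=H_4(G^{\mathrm{sph}}_r)=0\qquad\text{and}\qquad A_3(G^{\mathrm{sph}}_r)\cong\ZZ.$$
\end{corollary}

\begin{proof}
The homology groups are given by Theorem~\ref{thm:low}. The realization $X$ of the cubical nerve of a graph has homotopy groups $A_*$ and homology groups $H_*$ \cite{CK,BGJWc}. By \cite{BKLW}, $A_1$ is the fundamental group of the complex obtained by filling triangles and squares, so here $X$ is simply connected. The Hurewicz theorem gives a map $S^2\to X$ which is a homology isomorphism through degree $4$. It is therefore an isomorphism on $\pi_3$.
\end{proof}

Our results leave a wide range of degrees undecided. We have made no attempt to optimize the constants in Section~\ref{sec:cube}.

\begin{Quest}
What is the least $n$ for which Question~\ref{quest} has a negative answer? It lies between $5$ and $28672$.
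\end{Quest}

The construction also requires cubes of large dimension, so it does not settle the following.

\begin{Quest}
Does (\ref{eq:iso}) hold in all degrees for quasimonophobic graphs of cubical dimension $2$, and in particular for the Greene spheres?
\end{Quest}

\end{document}
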